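\documentclass[10pt,aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Section~\ref{Sec:#1}}
\newcommand{\citeref}[1]{Ref.~\cite{#1}}
\newcommand{\Id}{\openone}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mi}{\imath}
\newcommand{\sgm}{\hat{\sigma}}
\newcommand{\Stab}{\mathcal{S}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\wmax}{w^{\max}}
\newcommand{\wav}{\overline{w}}

\begin{document}

\title{Clifford algebras, qubit graphs and optimal weights of fermionic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ternary qubit trees represent $2n$ generators of a Clifford algebra by Pauli strings of optimal weight $\log_3 n+O(1)$. The quadratic elements, which generate the Spin group, are twice as heavy. It is shown here that graphs with cycles remove this factor of two: with $o(n)$ auxiliary qubits all generators and all quadratic elements have weight $\log_3 n+O(\log\log n)$. More generally, for fixed $d$ and $a\le n$ auxiliary qubits, the least possible weight of products of $d$ generators is $d\log_3 n-\lfloor d/2\rfloor\log_3(a+1)$, up to an additive term $O(\log\log(a+3))$. This holds for the maximal and for the mean weight, and the lower bound covers all stabilizer encodings. Without auxiliary qubits it shows that trees are optimal in each degree up to an additive constant. Explicit examples and an application to single-qubit measurements of fermionic states are also given.
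\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

Vlasov \cite{Vla} derived representations of Clifford algebras and Spin groups from qubit trees, as a step from chains towards arbitrary graphs. A balanced ternary tree with $n$ qubits gives $2n+1$ anticommuting Pauli strings, each acting on at most $\lceil\log_3(2n+1)\rceil$ qubits. Jiang, Kalev, Mruczkiewicz and Neven \cite{JKMN} found the same strings independently and proved that the mean weight of $2n$ generators cannot be less than $\log_3(2n)$. For this reason the ternary tree is known as the optimal fermion-to-qubit mapping, see the review \cite{Rev26}.

That bound concerns single generators. However, the Lie algebra of the Spin group consists of quadratic elements, and interactions of fermions are products of four or more generators. For a product of $d$ generators the tree gives weight $d\log_3 n+O(d)$. The present work lowers this value and determines how far it can be lowered.

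Let us put
\begin{equation}\label{Lam}
\begin{gathered}
k=\lfloor d/2\rfloor,\qquad \ell=\log_3(a+3),\\
\Lambda_d(n,a)=d\log_3 n-k\log_3(a+1),
\end{gathered}
\end{equation}
and denote by $\wmax_d$ and $\wav_d$ the maximal and the mean weight of products of $d$ different generators (see \Sec{Prel}). The main result has two parts.

{\em For all $0\le a\le n$ there is an encoding of $2n$ generators in at most $n+a$ qubits such that, for all $d$ simultaneously,}
\begin{equation}\label{upper}
\wmax_d\le\Lambda_d(n,a)+3k\log_3\ell+Cd .
\end{equation}
{\em Every encoding of $2n$ generators in at most $n+a$ qubits satisfies}
\begin{equation}\label{lower}
\wav_d\ge\Lambda_d(n,a)-k\log_3\ell-C_d .
\end{equation}
Here and below $C$ denotes absolute constants and $C_d$ constants depending only on $d$. Their values may differ between formulas.

For example, with $a=\lfloor n/\ln n\rfloor$ every quadratic element has weight at most
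\begin{equation}\label{half}
\log_3 n+4\log_3\ln n+C
\end{equation}
instead of $2\log_3 n+O(1)$, and every quartic element has weight at most $(2+o(1))\log_3 n$ instead of $4\log_3 n+O(1)$. Single generators keep weight $\log_3 n+O(1)$. No number of further qubits can reduce these leading coefficients.

Encodings in which quadratic elements are paths and cycles are stabilizers are well known. They go back to Bravyi and Kitaev \cite{BK} and to Kitaev's description of a qubit by four Majorana modes \cite{Kit}, see also Refs.~\cite{BEKP,GSE,SY,LM}. The closest work is that of Chien and Whitfield \cite{CW}, who compared complete, star, tree and hyperbolic graphs for fermions with all-to-all coupling and obtained weight $O(\log n)$ per term. Savings from a few auxiliary qubits for particular Hamiltonians were studied in Refs.~\cite{CS,CISS}. Thus the path formalism itself is not new. The contributions here are the choice of graphs and the matching lower bound. No earlier encoding seems to have had a coefficient below two in front of $\log_3 n$ for all quadratic elements.

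Definitions are collected in \Sec{Prel} and the passage from trees to graphs is made in \Sec{Graph}. Explicit graphs that already improve on trees are given in \Sec{Expl}. Equation~(\ref{upper}) is proved in \Sec{Rand} and \Eq{lower} in \Sec{Low}. Spin group circuits and measurements are considered in \Sec{App}.

\section{Preliminaries}
\label{Sec:Prel}

A {\em Pauli string} is a tensor product of matrices $\Id,\sgm^x,\sgm^y,\sgm^z$. Its {\em weight} is the number of factors different from $\Id$. Let us identify the letters $0,x,y,z$ with the elements of $\FF_2^2$, so that $x+y=z$. Up to a phase a string $P$ on $m$ qubits is a vector with letters $P(q)\in\FF_2^2$, and multiplication of strings becomes addition. Two strings anticommute if and only if
\begin{equation}\label{omega}
\omega(P,Q)=\sum_{q=1}^m\omega\bigl(P(q),Q(q)\bigr)\bmod 2
\end{equation}
equals one, where $\omega(\mu,\nu)=1$ for different nonzero letters and is zero otherwise. The form $\omega$ is bilinear.

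An {\em encoding} of $N$ generators consists of pairwise anticommuting Hermitian strings $g_1,\ldots,g_N$ and a stabilizer group $\Stab$ commuting with all of them. Independent generators of $\Stab$ are called {\em checks}. On the {\em code space}, where all checks equal $+1$, the operators $\mi g_j$ represent the generators of the Clifford algebra, and the $g_j$ are Majorana operators. For $N=2n$ the code space has dimension at least $2^n$. Hence an encoding in $n+a$ qubits has at most $a$ checks.

For a set $I$ of indexes let $g_I=\sum_{j\in I}g_j$ be the string of the corresponding product. The strings that act on the code space as this product, up to a phase, form the coset $g_I+\Stab$. Let us fix a string $P_I$ of least weight in the coset and denote its weight by $w_I$. Then $\wmax_d$ and $\wav_d$ are the maximum and the mean of $w_I$ over all $d$-element sets $I$. For any two sets
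\begin{equation}\label{comm}
\omega(P_I,P_J)=|I||J|-|I\cap J|\bmod 2 .
\end{equation}

Two known counting facts are needed. First, {\em there are at most $2m+1$ pairwise anticommuting strings on $m$ qubits}. Indeed, for $u$ such strings the matrix of values of $\omega$ has rank at least $u-1$ over $\FF_2$, and this rank is at most $2m$.

Second, the theorem of Ray-Chaudhuri and Wilson \cite{RW} says that a family of $d$-element subsets of a $u$-element set, with at most $k$ different sizes of intersections of distinct members, has at most $\binom{u}{k}$ members. By \Eq{comm} two different commuting products of degree $d$ have $|I\cap J|\in\{d-2,d-4,\ldots\}$, which leaves $k=\lfloor d/2\rfloor$ possible sizes. Therefore
\begin{equation}\label{RW}
\begin{minipage}{0.8\columnwidth}
{\em among the products of degree $d$ of $u$ given generators, a pairwise commuting family has at most $u^k$ members.}
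\end{minipage}
\end{equation}
A bound of this order was used for measurements of fermions in \citeref{BBO}.

\section{Qubit graphs}
\label{Sec:Graph}

Let us begin with three qubits. In the Jordan--Wigner chain the string $\sgm_1^y\sgm_2^z\sgm_3^x$ is a quadratic element joining the two ends. If the chain is closed into a ring by the check $\sgm_1^z\sgm_2^z\sgm_3^z$, then
\begin{equation}\label{ring}
(\sgm_1^y\sgm_2^z\sgm_3^x)(\sgm_1^z\sgm_2^z\sgm_3^z)=\sgm_1^x\sgm_3^y ,
\end{equation}
so the same element can use the shorter way round. The general rule is a version of Kitaev's construction \cite{Kit,BEKP,SY}, and it is derived here for completeness.

A {\em qubit graph} has $m$ nodes, one for each qubit. Every node has four {\em ports} labelled $0,x,y,z$. Some disjoint pairs of ports are joined into edges, and the other ports are called {\em legs}. Loops and multiple edges are allowed. The graph must be connected and must have legs. With $e$ edges the number of legs is $4m-2e$. Let us write it as $2n+2$ and number the legs $0,1,\ldots,2n+1$. The {\em length} of a path between two legs is the number of its nodes.

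A {\em flow} is a set $F$ of ports that contains an even number of ports of each node and either both or neither of the ports of each edge. Flows form a vector space over $\FF_2$. Let $\partial F$ be the set of legs in $F$, and call $F$ {\em closed} if $\partial F$ is empty. The string $P(F)$ has at each node the sum of the labels of the ports of $F$ at that node. It depends linearly on $F$. A path between two legs is a flow, and the weight of its string equals its length.

Let us show that
\begin{equation}\label{flow}
\omega\bigl(P(F),P(F')\bigr)=|\partial F\cap\partial F'|\bmod 2 .
\end{equation}
For even sets $A,B$ of ports of one node,
\[
\omega\Bigl(\sum_{\mu\in A}\mu,\sum_{\nu\in B}\nu\Bigr)=|A\cap B|\bmod 2 ,
\]
because both sides are bilinear and they agree on the basis $\{0,x\},\{0,y\},\{0,z\}$. Summation over the nodes gives $|F\cap F'|\bmod 2$. Each common edge contributes two ports, so only common legs remain. \qed

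Closed flows form the cycle space of the graph, of dimension $e-m+1=m-n$. By \Eq{flow} their strings commute with the strings of all flows. If $P(F)=0$, then $F$ contains all or none of the ports of each node. As the graph is connected, $F$ is then empty or contains every port, and in the second case it is not closed. Hence a basis of the cycle space gives $m-n$ independent commuting strings, which are taken as the checks.

Choose a path $F_j$ from leg $0$ to leg $j$ and put $g_j=P(F_j)$. Two such paths have exactly one common leg, so the $g_j$ anticommute. The code space has dimension $2^n$, and thus $g_1,\ldots,g_{2n}$ give the irreducible representation of the Clifford algebra on it. Leg $2n+1$ is spare.

Any path from leg $i$ to leg $j$ differs from $F_i+F_j$ by a closed flow, and any path from leg $0$ to leg $j$ differs from $F_j$ by a closed flow. With $\rho(i,j)$ the least length of a path between two legs, it follows that
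\begin{equation}\label{dist}
w_{\{j\}}\le\rho(0,j),\qquad w_{\{i,j\}}\le\rho(i,j).
\end{equation}
Moreover, $w_{I\cup J}\le w_I+w_J$ for disjoint sets.

For a tree $m=n$ and there are no checks. If port $0$ of every node points towards leg $0$, the $g_j$ are the strings of \citeref{Vla}. By filling levels in order one gets a {\em balanced tree} with any number $h\ge0$ of nodes. It has one root leg and $2h+1$ output legs at distance at most $\lceil\log_3(2h+1)\rceil$ from the root leg. For $h=0$ it is a bare leg.

\section{Cubic and butterfly graphs}
\label{Sec:Expl}

In a tree the weight of a quadratic element equals the length of its only path. If the distances within a set of legs are at most $w$, counting from the center of the subtree spanned by them shows that the set has at most $2\cdot3^{w/2}$ legs for even $w$, and at most $4\cdot3^{(w-1)/2}$ legs for odd $w$.

Any connected cubic graph becomes a qubit graph when one leg is added to each node. If its diameter is $D$, all distances between legs are at most $D+1$. The known cubic graphs of diameters $3$ to $6$ listed in \citeref{MS} give the following numbers of legs:
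\begin{equation}\label{table}
\begin{array}{|l||c|c|c|c|}
\hline
\text{weight } w&4&5&6&7\\ \hline
\text{best tree}&18&36&54&108\\ \hline
\text{cubic graph}&20&38&70&132\\ \hline
\end{array}
\end{equation}
For instance, all $190$ basis elements of the Lie algebra spin$(20)$ have weight at most four on twenty qubits. No tree achieves this.

An infinite explicit family comes from the butterfly network. Take $2^L$ wires labelled by binary words of length $L$ and pass them through $L$ levels. At level $i$ every two wires whose labels differ only in bit $i$ enter and leave a common node. Any input is joined to any output through $L$ nodes, since one bit can be corrected at each level. Now join the input and the output with the same label to one new node, whose two other ports are legs.

The graph has $(L+2)2^{L-1}$ nodes and $2^{L+1}$ legs, so $n=2^L-1$. By \Eq{dist}
\begin{equation}\label{butter}
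\wmax_1,\ \wmax_2\le\log_2(n+1)+2 .
\end{equation}
The coefficient in front of $\log_3 n$ for quadratic elements falls from $2$ to $\log_2 3\approx1.585$. A path in the butterfly uses only two of the three possible continuations at each node. To reach coefficient one, all three must be used.

\section{Random graphs}
\label{Sec:Rand}

\subsection{The core}
\label{Sec:Core}

Let us prove that {\em for every sufficiently large $M$ there is a qubit graph with at most $V=\lceil16M\ln M\rceil$ nodes in which some $M$ legs have pairwise distances at most}
\begin{equation}\label{core}
\log_3 M+2\log_3\ln M+C .
\end{equation}
The argument adapts the growth of neighborhoods used by Bollob\'as and Fernandez de la Vega \cite{BF} for random regular graphs. A leg stops every path that reaches it, and this is why the legs are kept sparse.

Put
\begin{equation}\label{Rdef}
R=\bigl\lceil\tfrac12\log_3(120V\ln M)\bigr\rceil .
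\end{equation}
Then $2R$ is bounded by \Eq{core}, and for large $M$
\begin{equation}\label{Rsmall}
R\le\ln M,\qquad 2\cdot3^R\le M .
\end{equation}
Take the $4V$ ports of $V$ nodes together with $2M$ further points called {\em terminals}, and match all these points in pairs uniformly at random. Two matched ports form an edge. A port matched with a terminal is a leg. Pairs of terminals are discarded.

{\em Search from one terminal.} For a terminal $u$ let $B_0=\{u\}$. In round $r=1,\ldots,R$ go through the points of $B_{r-1}$ in a fixed order and reveal the partner of each, unless it is already known. A step {\em succeeds} if the partner belongs to a node not visited before. That node is then visited and its three other ports are put into $B_r$. Otherwise the step {\em fails}. Let $A(u)$ be the set of points of $B_R$ whose partners are unknown at the end. Call $u$ {\em good} if $|A(u)|\ge3^R/2$. A good terminal is matched with a port and so defines a leg.

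Round $r$ has at most $3^{r-1}$ steps, and the whole search has fewer than $3^R/2$. Given the past, the partner in a step is uniform among at least $4V+2M-3^R\ge3V$ points. At most $2M+2\cdot3^R\le3M$ of them are terminals or ports of visited nodes. Thus a step fails with probability at most $M/V\le1/(16R)$.

Assign mass $3^{R-r}$ to each point of $B_r$ whose partner is unknown. The total mass is $3^R$ at the start and $|A(u)|$ at the end. A successful step preserves it. A failure in round $r$ removes at most two points, each of mass at most $3^{R-r+1}$. The expected loss is therefore at most
\[
\sum_{r=1}^R3^{r-1}\cdot\frac{1}{16R}\cdot2\cdot3^{R-r+1}=\frac{3^R}{8}.
\]
By Markov's inequality $u$ is good with probability at least $3/4$. The expected number of other terminals is at most $M/2$. So with probability at least $1/2$ there are at least $M$ good terminals.

{\em Joining two terminals.} Fix $u\ne v$ and condition on outcomes of their two searches in which both are good. If the searches visit a common node, the two legs are at distance less than $2R$. Otherwise $A(u)$ and $A(v)$ are disjoint, neither search has revealed a partner of any of their points, and the unrevealed points are matched uniformly.

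Reveal the partners of the points of $A(u)$ one by one. Each step uses at most two points of $A(u)$, so there are at least $3^R/4$ steps. Until $A(v)$ is hit, each step hits it with probability at least $(3^R/2)/(5V)$. The probability of no hit is at most
\[
\exp\Bigl(-\frac{9^R}{40V}\Bigr)\le M^{-3}
\]
by \Eq{Rdef}. A hit gives a path of length at most $2R$.

There are fewer than $2M^2$ pairs of terminals. Hence, with probability at least $1/2-2/M$, there are $M$ good terminals and all their distances are at most $2R$. The connected component containing them is the required graph. \qed

\subsection{Attaching trees}
\label{Sec:Attach}

Let us now prove \Eq{upper}. If $a$ is less than a suitable absolute constant, the balanced tree with $n$ nodes already satisfies it. Otherwise let $M$ be the largest odd number with $17M\ln M\le a$. Then $M\le a\le n$ and $M\ge a/(C\ln a)$.

Take the core with its $M$ selected legs. Its total number of legs is even, so the number of the other legs is odd. Keep one of them as the spare leg and join the rest in pairs into edges. Three parts are then added.
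\begin{itemize}
\item A balanced tree with $(M-1)/2$ nodes and $M$ output legs. Its root leg is leg $0$.
\item $M$ {\em junction} nodes. Junction $i$ is joined to output $i$ of this tree and to selected leg $i$ of the core. Two of its ports remain free.
\item Balanced trees attached by their root legs to the $2M$ free ports. They have $n-M$ nodes in total, divided as evenly as possible.
\end{itemize}
The trees of the last part have $2M+2(n-M)=2n$ output legs, numbered $1,\ldots,2n$. The whole graph has $2n+2$ legs and at most
\[
V+\frac{M-1}{2}+M+(n-M)\le n+17M\ln M\le n+a
\]
nodes.

Each tree of the last part has $h\le(n-M)/(2M)+1$ nodes. So $2h+1\le3n/M$, and its depth is at most $\log_3(n/M)+2$. The path through the first tree gives
\begin{equation}\label{rho0}
\rho(0,j)\le\lceil\log_3M\rceil+\log_3\frac nM+3\le\log_3n+4 .
\end{equation}
The path through the core, or through a common junction, gives
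\begin{align}
\rho(i,j)&\le2\log_3\frac nM+\log_3M+2\log_3\ln M+C\notag\\
&\le2\log_3n-\log_3(a+1)+3\log_3\ell+C .\label{rhoij}
\end{align}
A set of $d$ indexes splits into $k$ pairs and $d-2k$ single indexes. Adding \Eq{rhoij} for the pairs and \Eq{rho0} for the single index, if there is one, gives \Eq{upper}. \qed

The core is obtained with constant probability and its distances can be checked by breadth-first search. Hence the encoding, with strings satisfying \Eq{upper}, is found in expected polynomial time.

\section{Lower bounds}
\label{Sec:Low}

In this section the encoding is arbitrary and need not come from a graph. It has $N>d$ generators, at most $a$ checks and any number of qubits. (For $N=d$ the bounds are trivial.) The set $I$ is uniformly random among the sets with $d$ elements.

\subsection{Random bases}

Choose independent uniform letters $b_q\in\{x,y,z\}$ for all qubits. A string {\em agrees} with $b$ if each of its letters is $0$ or $b_q$. A string of weight $w$ agrees with probability $3^{-w}$, and all strings that agree with the same $b$ commute. So (\ref{RW}) gives $\sum_I3^{-w_I}\le N^k$, and by convexity
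\begin{equation}\label{floor}
\wav_d\ge\log_3\binom Nd-k\log_3N\ge(d-k)\log_3N-C_d .
\end{equation}
For $d=1$ this is the bound of \citeref{JKMN}. It does not depend on $a$. Together with \Eq{upper} it shows that going beyond $a=n$ saves at most $O(\log\log n)$.

For smaller $a$ the aim is to replace $N$ in $N^k$ by roughly $a$. This is not possible for the sum over all $I$, since even in a tree some products are very light. A small fraction of the sets has to be removed first.

\subsection{Rarely used qubits}
\label{Sec:Rare}

Let $x_q=\Pr[P_I(q)\ne0]$, so that $\wav_d=\sum_qx_q$. Order the qubits so that $x_1\ge x_2\ge\cdots$, and put $x_q=0$ beyond the last qubit. For $t\ge1$ call the qubits $q>t$ the {\em tail}, denote by $w_I^{>t}$ the weight of $P_I$ on the tail, and put
\begin{equation}\label{delta}
\eta=(a+1)x_{t+1},\qquad\delta_t=\eta+\sum_{q>t}x_q^2 .
\end{equation}
Let us prove that {\em for every $t\ge1$ there is a family $\Good_t$ of $d$-element sets such that}
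\begin{subequations}\label{good}
\begin{align}
\Pr[I\notin\Good_t]&\le16d^2\delta_t,\label{gooda}\\
\sum_{I\in\Good_t}3^{-w_I^{>t}}&\le(2t+3)^d,\label{goodb}\\
\sum_{I\in\Good_t}3^{-w_I}&\le(2t+3)^k.\label{goodc}
\end{align}
\end{subequations}
If $16d^2\delta_t\ge1$, the empty family will do. So assume that $\eta<1/(16d^2)$. There are four steps.

{\em Removing the checks.} The restriction of $\Stab$ to the tail is a binary vector space of dimension at most $a$. By Gaussian elimination there are at most $a$ binary {\em pivot} coordinates in the tail onto which this space projects bijectively. Add to each $g_j$ an element of $\Stab$ so that it vanishes on the pivots. This changes neither the commutation relations nor the cosets $g_I+\Stab$.

Let $\Ev$ be the event that $P_I$ is nonzero on some pivot. Then $\Pr[\Ev]\le ax_{t+1}$. Outside $\Ev$ the element $P_I+g_I$ of $\Stab$ vanishes on the pivots, and hence on the whole tail. Thus $P_I=g_I$ on the tail outside $\Ev$. In particular,
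\begin{equation}\label{small}
\Pr[g_I(q)\ne0]\le\Pr[\Ev]+x_q\le\eta,\qquad q>t .
\end{equation}

{\em Removing a common factor.} Fix $q>t$. Choose random indexes $i\ne j$ and a random set $J$ of $d-1$ other indexes. Both $J\cup\{i\}$ and $J\cup\{j\}$ are uniform, so \Eq{small} implies $\Pr[g_i(q)\ne g_j(q)]\le2\eta$. By averaging over $j$, there is a letter $c(q)$ such that $g_i(q)\ne c(q)$ for at most $2\eta N$ indexes $i$.

It follows that $g_I(q)=d\cdot c(q)$ with probability at least $1-2d\eta$. Since $(2d+1)\eta<1$, comparison with \Eq{small} shows that $d\cdot c(q)=0$. Define strings on the tail by $h_j(q)=g_j(q)+c(q)$. For each $q$ at most $2\eta N$ of them are nonzero at $q$, and outside $\Ev$
\begin{equation}\label{sumh}
P_I=\sum_{j\in I}h_j\quad\text{on the tail.}
\end{equation}

{\em Excluding cancellations.} Call an index $j$ {\em regular} if $\Pr[\Ev\mid j\in I]\le1/4$. The mean of this conditional probability over $j$ is $\Pr[\Ev]\le\eta$, so at most $4\eta N$ indexes are not regular. Let $y_qN$ be the number of regular $j$ with $h_j(q)\ne0$.

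List the elements of $I$ in random order, and suppose that the first is such an index $j$. The probability that another element $i$ has $h_i(q)\ne0$ is at most $(d-1)\,2\eta N/(N-1)\le1/4$. The probability of $\Ev$ is also at most $1/4$. If neither happens, \Eq{sumh} gives $P_I(q)\ne0$. Therefore $y_q\le2x_q$.

Let $\Good_t$ consist of the sets $I$ outside $\Ev$ whose elements are all regular and whose strings $h_j$, $j\in I$, have pairwise disjoint supports. Two given positions in the list hold regular indexes with both strings nonzero at $q$ with probability at most $y_q^2$. Hence
\[
\Pr[I\notin\Good_t]\le\eta+4d\eta+\binom d2\sum_{q>t}4x_q^2 ,
\]
which proves \Eq{gooda}.

{\em Counting.} For a choice of letters $b$ let $U_b$ be the set of those $j$ for which $h_j$ agrees with $b$. Let us show that
\begin{equation}\label{Ub}
|U_b|\le2t+3 .
\end{equation}
Write $\omega=\omega'+\omega''$ for the parts of \Eq{omega} with $q\le t$ and $q>t$, and put $\epsilon_j=\omega''(g_j,c)$. For different $i,j\in U_b$ the strings $h_i,h_j$ commute, that is, $\omega''(g_i,g_j)=\epsilon_i+\epsilon_j$. As $g_i$ and $g_j$ anticommute,
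\[
\omega'(g_i,g_j)=1+\epsilon_i+\epsilon_j .
\]
Take the first $t$ letters of $g_j$ and append $x$ if $\epsilon_j=0$, or $z$ if $\epsilon_j=1$. The new letters add $\epsilon_i+\epsilon_j$ to the form. The resulting strings on $t+1$ qubits anticommute pairwise, and \Eq{Ub} follows.

If $I\in\Good_t$ and $P_I$ agrees with $b$ on the tail, then $I\subseteq U_b$, because the terms of \Eq{sumh} have disjoint supports. There are at most $(2t+3)^d$ such sets, and averaging over $b$ gives \Eq{goodb}. Those $P_I$ that agree with $b$ on all qubits also commute with one another. By (\ref{RW}) there are at most $(2t+3)^k$ of them with $I\in\Good_t$, and averaging gives \Eq{goodc}. \qed

\subsection{The mean weight}

It remains to choose $t$. The function $\varphi(s)=(1+\log_3s)/s$ decreases for $s\ge1$. Let $t_0$ be the largest $q$ with $x_q>d\,\varphi(q)$, or zero if there is none. Put
\begin{equation}\label{tau}
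t_1=\lceil(a+1)\ell\rceil,\qquad\tau=\max(t_0,t_1).
\end{equation}
Since $1\le\ell\le a+1$, we have $\log_3t_1\le2\ell$. Thus $(a+1)\varphi(\tau)\le(1+2\ell)/\ell\le3$.

Consider $t=3^r\tau$ for $r=0,1,\ldots$ For all $q>t$ the choice of $t_0$ gives $x_q\le d\,\varphi(q)$. Therefore
\[
\delta_t\le d(a+1)\varphi(t)+d^2\int_t^\infty\varphi(s)^2ds .
\]
The integral is at most $5(1+\log_3t)^2/t$. Also $1+\log_3t\le(r+1)(1+\log_3\tau)$ and $(1+\log_3\tau)^2\le2\tau$. Together these give
\begin{equation}\label{decay}
\delta_t\le13d^2(r+1)^23^{-r}.
\end{equation}

Let the pair $(v_I,p)$ be either $(w_I,k)$ or $(w_I^{>\tau},d)$. As $w_I^{>\tau}\ge w_I^{>t}$ and $2t+3\le5t$, in both cases \Eq{good} implies that at most $3^\lambda(5t)^p$ sets in $\Good_t$ have $v_I\le\lambda$. With
\[
\lambda_0=\log_3\binom Nd-p\log_3(5\tau)
\]
it follows that
\[
\Pr[v_I\le\lambda_0-(p+1)r]\le16d^2\delta_t+3^{-r}\le C_d(r+1)^23^{-r}.
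\]
The mean of $\lambda_0-v_I$ is at most $p+1$ times the sum of these probabilities over $r\ge0$, and this sum converges. So the mean of $v_I$ satisfies
\begin{equation}\label{meanv}
\overline v\ge\log_3\binom Nd-p\log_3\tau-C_d .
\end{equation}

If $\tau=t_1$, use the first pair. As $t_1\le2(a+1)\ell$,
\begin{equation}\label{final}
\wav_d\ge\log_3\binom Nd-k\log_3\bigl((a+1)\ell\bigr)-C_d .
\end{equation}
If $\tau=t_0>t_1$, use the second pair. The first $\tau$ qubits contribute at least $\tau x_\tau>d\log_3\tau$ to $\wav_d$, and this cancels the second term in \Eq{meanv}. Then $\wav_d\ge\log_3\binom Nd-C_d$, so \Eq{final} holds again. For $N=2n$ it gives \Eq{lower}. \qed

In particular, every encoding without checks has
\begin{equation}\label{nochecks}
\wav_d\ge d\log_3n-C_d ,
\end{equation}
so balanced ternary trees are optimal among such encodings in every degree, up to an additive constant.

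Some encodings represent only the even subalgebra. The bound for even $d$ covers them too. The strings for the products of generator $2n$ with each of the others anticommute pairwise and can serve as $g_1,\ldots,g_{2n-1}$. Equation~(\ref{final}) with $N=2n-1$ then applies to the products that omit the last generator, and these form a fraction $1-d/(2n)$ of all products.

\section{Simulation and measurement}
\label{Sec:App}

In this section strings are operators again. The phase of each $P_I$ is chosen so that on the code space it equals the product of the generators, made Hermitian by a power of $\mi$.

The gates $\exp(\mi\theta P_{\{i,j\}})$ preserve the code space and generate the group Spin$(2n)$ on it. For any circuit $\hat U$ of such gates,
\begin{equation}\label{spin}
\hat Ug_j\hat U^\dag=\sum_i\mathsf R_{ij}\,g_i,\qquad\mathsf R\in\mathrm{SO}(2n),
\end{equation}
on the code space. The ladder operators $(g_{2j-1}\pm\mi g_{2j})/2$ obey the canonical anticommutation relations. Thus the classical computation of linear and quadratic expectation values through $\mathsf R$, used for trees in \citeref{Vla}, carries over to graphs. The standard circuit for one exponential of a string of weight $w$ has $2(w-1)$ controlled-NOT gates. By \Eq{half} this cost is asymptotically halved in comparison with trees, and the same is true for interaction terms of any fixed even degree.

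The gain is larger when the cost is exponential in the weight. Let us measure every qubit of an encoded state in a uniformly random basis $b_q$. For a given $I$ record $3^{w_I}$ times the observed value of $P_I$ if $P_I$ agrees with $b$, and zero otherwise. This estimate is unbiased and has second moment $3^{w_I}$. By the median of means \cite{HKP}, $O(3^w\varepsilon^{-2}\ln K)$ copies suffice to estimate $K$ strings of weight at most $w$ within $\varepsilon$, with probability $0.99$.

For fixed $d=2k$ and $a=n$, \Eq{upper} shows that
\begin{equation}\label{copies}
O\bigl(n^k\varepsilon^{-2}\ln^{3k+1}n\bigr)
\end{equation}
copies suffice for all products of degree $2k$. This is optimal up to the logarithms, since every protocol measuring one copy at a time needs $\Omega(n^k\varepsilon^{-2})$ copies \cite[Theorem~3]{KGKB}. The order $n^k$ is known to be reachable with entangling circuits before the measurement \cite{BBO,ZRM}. Here each qubit is measured separately.

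Without checks the same random measurements need $\Omega(n^{2k})$ copies. Indeed, by \Eq{nochecks} some $P_I$ agrees with $b$ with probability $O(n^{-2k})$, and the two states proportional to $\Id\pm P_I$ give identical statistics in all other bases. (The factor $(2n+1)^k$ derived for trees in \citeref{JKMN} is the attenuation of the signal. The variance of the estimate grows as its square.)

\section{Conclusion and discussion}
\label{Sec:Concl}

For fixed degree, the least weight of products of Clifford generators is now known, up to a doubly logarithmic term, for every number of auxiliary qubits. Ternary trees are the end point $a=0$, where the error is only a constant. With $a=n^\alpha$, $0\le\alpha\le1$, the optimal weight of quadratic elements is $(2-\alpha+o(1))\log_3n$. Qubit graphs attain this value, and no other stabilizer encoding improves on it.

The results have several limits. A gap of $4k\log_3\ell+C_d$ remains between \Eq{upper} and \Eq{lower}. In particular, it is open whether all quadratic elements can have weight $\log_3n+O(1)$. The constants in \Sec{Rand} are large, and for moderate $n$ the graphs of \Sec{Expl} are the relevant ones. The weight accounts neither for the geometry of a device nor for the preparation of a state in the code space. Finally, the lower bounds are proved for Pauli strings on stabilizer codes, and more general representations are not covered.

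\end{document}
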